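\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vphi}{\varphi}

\begin{document}

\title{Tiling non-tracial free graph von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Hartglass and Nelson associated a von Neumann algebra $\cM(\Gamma,\mu)$ to a finite connected graph $\Gamma$ with an edge weighting $\mu$. They proved that if some loop has weight different from one, then $\cM(\Gamma,\mu)$, with a suitable functional, is the direct sum of an almost periodic free Araki--Woods factor with its free quasi-free state and an explicit atomic abelian algebra. We give a short proof of this theorem, in which free generators of a corner are produced by repeating a single operation. The only isomorphism theorems it uses are from Shlyakhtenko's original paper on free Araki--Woods factors. The proof also applies to countably infinite graphs.
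\end{abstract}

\section*{Introduction}

A weighted graph determines a von Neumann algebra, generated by a projection $p_v$ for each vertex and a free Gaussian operator $Y_e$ for each edge. Such algebras appeared in the work of Guionnet, Jones, and Shlyakhtenko on subfactors \cite{GJS10}. When the weights come from the vertices the algebra is tracial, and Hartglass described it in terms of interpolated free group factors \cite{Har13}. General edge weightings arose in the study of discrete subfactors by Jones and Penneys \cite{JP17}, and the corresponding algebras $\cM(\Gamma,\mu)$ were classified by Hartglass and Nelson \cite{HN18}. If the group $H<\R^+$ of loop weights is non-trivial, then apart from at most one atom under each vertex, $\cM(\Gamma,\mu)$ is Shlyakhtenko's free Araki--Woods factor $(T_H,\vphi_H)$ \cite{Shl97}. This result is the basis of their computation of free products of finite-dimensional algebras \cite{HN21}.

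The purpose of this paper is to give a simpler proof of that classification. The proof in \cite{HN18}, which is the only one we know of, assembles $\Gamma$ from a cycle. It treats four kinds of base graph and three ways of adding an edge, with further cases according to the sizes of the weights. It relies on the tracial classification, on Dykema's free dimension calculus \cite{Dyk93}, on Houdayer's free product theorems \cite{Hou07}, and on a matricial model for the corners of $T_H$. We use none of these, nor any result of \cite{HN18} or \cite{HN21}. Beyond basic modular theory and free probability, our one input is Shlyakhtenko's Theorem~\ref{thm:Shl} below.

Our strategy is to regard $Y_e$ as a large rectangular Gaussian matrix and to reveal it one row at a time. Fix a vertex projection $p$, and let $B$ be the algebra generated by what has been revealed so far. A \emph{tile} is an eigenoperator $u\in B$ of the modular group with $u^*u=p$, and it selects a row $u^*Y_e$. The part of this row that meets other tiles breaks into generalized circular elements of $p\cM(\Gamma,\mu)p$. The polar decomposition of the remaining part gives a copy of $L(\Z)$ and a new tile. These pieces are free from each other and from $pBp$, and the unrevealed part of $Y_e$ is again Gaussian. After one trip around a loop of non-trivial weight there are arbitrarily small tiles, so the process can continue until the whole corner is exhibited as a free product. It is then $T_H$. Running the same argument from both ends of a two-vertex graph shows that $T_H$ is stable under compression, which lets us pass from the corner to the whole algebra.

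Section~\ref{sec:prelim} fixes conventions and states Shlyakhtenko's theorem. Section~\ref{sec:graph} recalls the construction of $\cM(\Gamma,\mu)$. Section~\ref{sec:tools} contains the Fock space computations and locates the atoms. The tiling is carried out in Section~\ref{sec:tiling}, which ends with the main result, Theorem~\ref{thm:main}.

\subsection*{Acknowledgements}

Several ingredients are borrowed. Cutting a semicircular element into free entries, and using polar parts to compute a corner, go back to Voiculescu \cite{Voi90}. Lemmas~\ref{lem:cut}, \ref{lem:adjoin}, and~\ref{lem:free} are versions of Shlyakhtenko's creation operator arguments in \cite[Section 5]{Shl97} and \cite{Shl99}. The row-by-row procedure imitates the Householder reduction of Gaussian matrices \cite{Tro84,DE02}. Proposition~\ref{prop:eigen}, Corollary~\ref{cor:compress}, the description of the atoms, the choice of base point on a cycle, and the use of eigenoperators to turn amplifications into compressions are all in \cite{HN18}; we supply proofs. What is new is the exhaustion by tiles, and the derivation of Corollary~\ref{cor:compress} from it.

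\section{Preliminaries}\label{sec:prelim}

\subsection{House rules}

Countable sets may be finite. Let $N$ be a von Neumann algebra with a faithful normal positive functional $\phi$. Isomorphisms between such pairs preserve the functionals.

\begin{itemize}
\item For a non-zero projection $p$ we write $\phi^p=\phi(p\,\cdot\,p)/\phi(p)$. The \emph{left support} of $x\in N$ is the support of $xx^*$.

\item We call $x\in N$ an \emph{eigenoperator} with \emph{eigenvalue} $\lambda>0$ if $\phi(xy)=\lambda\phi(yx)$ for all $y\in N$, or equivalently if $\sigma^\phi_t(x)=\lambda^{it}x$ for all $t$. Those with eigenvalue $1$ form the centralizer $N^\phi$. Eigenvalues multiply under products, are inverted by adjoints, and are inherited by polar parts.

\item Eigenoperators with different eigenvalues are orthogonal in $L^2(N,\phi)$. So if a set of non-zero eigenoperators has weakly dense span, their eigenvalues are the only ones that occur in $N$.

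\item If $u\neq0$ is a partial isometry with eigenvalue $\lambda$, and $p=u^*u$, $q=uu^*$, then $\phi(q)=\lambda\phi(p)$ and conjugation by $u$ gives
\begin{equation}\label{eq:conj}
(pNp,\phi^p)\cong(qNq,\phi^q).
\end{equation}

\item A von Neumann subalgebra $B$ generated by eigenoperators is invariant under $\sigma^\phi$. Hence, for a projection $p\in B^\phi=B\cap N^\phi$, an element of $pBp$ is an eigenoperator of $(pBp,\phi^p)$ exactly when it is one of $(N,\phi)$.
\end{itemize}

\subsection{Free Araki--Woods factors}

Let $S_1,S_2$ be the creation operators of two orthonormal vectors on a full Fock space. For $\lambda>0$, the \emph{generalized circular element} $y_\lambda=S_1+\sqrt\lambda\,S_2^*$ generates a von Neumann algebra $T_\lambda$, with vacuum state $\vphi_\lambda$. One has $(T_\lambda,\vphi_\lambda)\cong(T_{1/\lambda},\vphi_{1/\lambda})$ and $(T_1,\vphi_1)\cong(L(\mathbb F_2),\tau)$. For a non-trivial countable subgroup $K<\R^+$, let $(T_K,\vphi_K)$ be the free product of the $(T_\lambda,\vphi_\lambda)$, $\lambda\in K$.

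Call a von Neumann algebra with a state \emph{basic} if it is isomorphic to $(L(\Z),\tau)$ or to some $(T_\lambda,\vphi_\lambda)$.

\begin{thm}[Shlyakhtenko \cite{Shl97}]\label{thm:Shl}
\leavevmode
\begin{enumerate}[(a)]
\item A free product of countably many basic algebras, at least one of which is a $T_\lambda$ with $\lambda\ne1$, is isomorphic to $(T_K,\vphi_K)$. Here $K$ is generated by the parameters $\lambda$ that appear.
\item The centralizer of $(T_K,\vphi_K)$ is a $\mathrm{II}_1$ factor. The eigenvalues occurring in $T_K$ are the elements of $K$, and each $\kappa\in K\cap(0,1]$ is the eigenvalue of an isometry.
\end{enumerate}
\end{thm}

Part (a) combines \cite[Corollary 5.5 and Theorem 6.4]{Shl97}. For (b) see \cite[Sections 4 and 6]{Shl97}; the isometry is the polar part of $y_\kappa$. By comparison of projections in the centralizer, (b) has the following consequence.
\begin{equation}\label{eq:fit}
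\parbox{0.85\textwidth}{If $q\in T_K^{\vphi_K}$ is a projection, $\kappa\in K$, and $\kappa\le\vphi_K(q)$, then there is an isometry $w\in T_K$ with eigenvalue $\kappa$ and $ww^*\le q$.}
\end{equation}

\section{The Algebra of a Weighted Graph}\label{sec:graph}

Let $\Gamma=(V,E)$ be a countable connected directed graph with source and target maps $s,t$. It carries an involution $e\mapsto\bar e$ of $E$, written $e^{\mathrm{op}}$ in \cite{HN18}, with $s(\bar e)=t(e)$. A self-loop may equal its opposite. Let $\mu\colon E\to\R^+$ satisfy $\mu(\bar e)=\mu(e)^{-1}$, and extend $\mu$ multiplicatively to paths. By connectedness, the weights of the loops (closed paths) based at a given vertex form a group $H$ that does not depend on the vertex. \textbf{We assume throughout that $H\neq\{1\}$.}

Let $\cF$ be the Hilbert space whose orthonormal basis is the set of paths, with vertices counted as paths of length zero. Let $p_v$ be the projection onto the paths starting at $v$, and let $A\cong\ell^\infty(V)$ be generated by the $p_v$. Let $\ell(e)$ send a path $\sigma$ to $e\sigma$ if this is a path, and to $0$ otherwise. Put
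\[
Y_e=\ell(e)+\sqrt{\mu(e)}\,\ell(\bar e)^*,\qquad \cM=\cM(\Gamma,\mu)=W^*(A,\,Y_e: e\in E).
\]
Then $Y_e=p_{s(e)}Y_ep_{t(e)}$ and $Y_e^*=\sqrt{\mu(e)}\,Y_{\bar e}$.

Fix any summable function $m\colon V\to\R^+$ such that
\begin{equation}\label{eq:mass}
\lambda_e:=\mu(e)\,\frac{m(s(e))}{m(t(e))}\in H\qquad\text{for all }e\in E.
\end{equation}
To obtain one, choose paths $\sigma_v$ from a fixed vertex to each $v$, and set $m(v)=h_v\mu(\sigma_v)$ with $h_v\in H$ small enough for summability. Define
\[
\Omega=\sum_{v\in V}\sqrt{m(v)}\,v,\qquad \vphi=\langle\Omega,\,\cdot\,\Omega\rangle .
\]
We evaluate $\vphi$ on arbitrary operators on $\cF$. For finite $\Gamma$, the functionals of \cite{HN18} arise by taking $h_v=1$ and choosing the $\sigma_v$ in a maximal subgraph whose loops all have weight one. By the next proposition $\cF$ is the GNS space of $\vphi$, so $\cM$ is the algebra defined there.

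\begin{prop}\label{prop:eigen}
The vector $\Omega$ is cyclic and separating for $\cM$, and $Y_e$ is an eigenoperator with eigenvalue $\lambda_e$. The eigenvalues occurring in $\cM$, and in each $p_v\cM p_v$, are exactly the elements of $H$.
\end{prop}

\begin{proof}
The vector $p_v\Omega$ is a non-zero multiple of $v$, and $Y_e\sigma$ is $e\sigma$ plus a multiple of a shorter path. So $\Omega$ is cyclic.

Let $\rho(f)$ append the edge $f$ on the right, and put $Z_f=\rho(f)+\mu(f)^{-1/2}\rho(\bar f)^*$. We have $[\ell(e),\rho(f)]=0$ and $[\ell(e)^*,\rho(f)]=\delta_{e,f}\theta_f$, where $\theta_f$ is the matrix unit sending the vertex $s(f)$ to the vertex $t(f)$. Hence
\[
[Y_e,Z_f]=\delta_{\bar e,f}\big(\mu(e)^{1/2}-\mu(f)^{-1/2}\big)\theta_f=0 .
\]
Thus $\cM'$ contains the $Z_f$, as well as the projections onto the paths with a given endpoint. As before, $\Omega$ is cyclic for these operators, so it is separating for $\cM$.

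Write $a=m(s(e))$ and $b=m(t(e))$. Then $Y_e\Omega=\sqrt{b/a}\,Z_e\Omega$, $Y_e^*\Omega=\sqrt{\mu(e)a}\;\bar e$, and $Z_e^*\Omega=\sqrt{b/\mu(e)}\;\bar e$. For $x\in\cM$ we get
\[
\vphi(xY_e)=\sqrt{b/a}\,\langle Z_e^*\Omega,x\Omega\rangle=\frac{b}{\mu(e)a}\langle Y_e^*\Omega,x\Omega\rangle=\lambda_e^{-1}\vphi(Y_ex).
\]
Finally, $\cM$ is densely spanned by the $p_v$ and the products $Y_{e_1}\cdots Y_{e_n}$ along paths. These are non-zero eigenoperators with eigenvalues in $H$. The product along a loop $\sigma$ at $v$ lies in $p_v\cM p_v$ and has eigenvalue $\mu(\sigma)$.
\end{proof}

\section{Cutting Tools}\label{sec:tools}

From now on, $B$ always denotes a von Neumann subalgebra of $\cM$ that contains $A$ and is generated by eigenoperators.

\subsection{Edge systems}

The following definition expresses that a family of operators is Gaussian and independent of $B$.

\begin{defn}
An \emph{edge system over $B$} consists of a countable set $I$ with an involution $i\mapsto\bar i$, projections $q_i\in B^\vphi$ (possibly zero), constants $c_i>0$, and operators $\ell_i=q_i\ell_iq_{\bar i}$ on $\cF$. We require that each $X_i:=\ell_i+\ell_{\bar i}^*$ be an eigenoperator in $\cM$, and that
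\begin{equation}\label{eq:system}
\ell_i^*b\,\Omega=0,\qquad \ell_i^*b\,\ell_j=\delta_{i,j}\,c_i\,\vphi(bq_i)\,q_{\bar i}\qquad(b\in B,\ i,j\in I).
\end{equation}
Put $h_i=c_i\vphi(q_i)$, so that $\ell_i^*\ell_i=h_iq_{\bar i}$. If $q_i$ and $q_{\bar i}$ are non-zero, the \emph{weight} of $i$ is $\mu(i)=h_{\bar i}/h_i$.
\end{defn}

Note that $X_i^*=X_{\bar i}$. The graph itself gives an edge system over $A$, with $I=E$, projections $p_{s(e)}$, and
\begin{equation}\label{eq:initial}
\ell_e=\mu(e)^{-1/4}\ell(e),\qquad c_e=\frac{\mu(e)^{-1/2}}{m(s(e))},\qquad X_e=\mu(e)^{-1/4}Y_e.
\end{equation}
Its weights are the given ones. For $e\in E$, the symbols $\ell_e$, $c_e$, $X_e$ will always refer to \eqref{eq:initial}.

A \emph{block} of an edge system is a triple $(i,u,w)$, where $u,w\in B$ are partial isometries and eigenoperators with $uu^*\le q_i$ and $ww^*\le q_{\bar i}$. Its \emph{opposite} is $(\bar i,w,u)$. Two blocks $(i,u,w)$ and $(j,u',w')$ are \emph{disjoint} if $i\ne j$, or $u^*u'=0$, or $w^*w'=0$.

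\begin{lem}\label{lem:cut}
A countable set of pairwise disjoint blocks that is closed under opposites is again an edge system over $B$. The block $(i,u,w)$ carries the operators $u^*\ell_iw$ and $u^*X_iw$, the projection $u^*u$, and the constant $\kappa c_i$, where $\kappa$ is the eigenvalue of $u$ ($\kappa=1$ if $u$ is a projection).
\end{lem}

\begin{proof}
Only the second relation in \eqref{eq:system} needs checking. We have
\[
(u^*\ell_iw)^*\,b\,(u'^*\ell_jw')=\delta_{i,j}\,c_i\,\vphi(ubu'^*)\,w^*w'=\delta_{i,j}\,\kappa c_i\,\vphi(bu'^*u)\,w^*w'.
\]
This vanishes for disjoint blocks and has the required form for equal ones.
\end{proof}

For a partial isometry $u$ with $uu^*\le p_v$, let $d(u)=\vphi(uu^*)/m(v)$ be the fraction of the vertex that it covers. In a system indexed by $E$ with the constants $c_e$, and with projections under the $p_{s(e)}$, a block with $u,w\ne0$ has weight
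\begin{equation}\label{eq:weight}
\mu(e,u,w)=\frac{c_{\bar e}\,\vphi(ww^*)}{c_e\,\vphi(uu^*)}=\mu(e)\,\frac{d(w)}{d(u)}.
\end{equation}

\begin{lem}\label{lem:adjoin}
Let $I$ be an edge system over $B$, and let $J\subset I$ be closed under the involution. Then $I\setminus J$ is an edge system over $W^*(B,\,X_j:j\in J)$.
\end{lem}

\begin{proof}
By \eqref{eq:system}, the $*$-algebra generated by $B$ and the $\ell_j$, $j\in J$, is spanned by $B$ and by words $x$ that begin with some $b\ell_j$ or end with some $\ell_j^*b$. For such a word and $i,k\notin J$, each of $\ell_i^*x\Omega$, $\ell_i^*x\ell_k$, and $\vphi(xq_i)$ is zero. So \eqref{eq:system} holds for $I\setminus J$ on this $*$-algebra, and hence on its weak closure.
\end{proof}

\subsection{Laws and freeness}

In this subsection $I$ is an edge system over $B$, and $p$ is a non-zero projection. The law in the first lemma is the free Poisson law of rate $\gamma$, but only its atoms matter here.

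\begin{lem}\label{lem:Poisson}
Let $J\subset I$ be finite and non-empty, with $q_j=p$ and $q_{\bar j}\ne0$ for all $j\in J$. Put $\gamma=\sum_{j\in J}\mu(j)$. The law of $\sum_{j\in J}h_j^{-1}X_jX_j^*$ under $\vphi^p$ has mass $\max(1-\gamma,0)$ at $0$ and no other atoms. In particular, if $\mu(j)\geq1$ then $X_j$ has left support $p$.
\end{lem}

\begin{proof}
Put $\xi=p\Omega/\|p\Omega\|$, $Q=\sum_jh_j^{-1}\ell_j\ell_j^*$, and $S=\gamma^{-1/2}\sum_jh_j^{-1}\ell_j\ell_{\bar j}$. By \eqref{eq:system} we have $S^*S=p$, $QS=S$, $Q\xi=S^*\xi=0$, and
\[
\sum_{j\in J}h_j^{-1}X_jX_j^*=Q+\sqrt\gamma\,(S+S^*)+\gamma p.
\]
On the orthonormal sequence $(S^n\xi)_{n\geq0}$, this operator is tridiagonal with diagonal $(\gamma,1+\gamma,1+\gamma,\dots)$ and off-diagonal entries $\sqrt\gamma$. The rows $n\geq1$ force a square-summable eigenvector to be a multiple of $(x^n)_{n\geq0}$ with $0<|x|<1$, with eigenvalue $1+\gamma+\sqrt\gamma(x+x^{-1})$. Row $0$ then holds exactly when $x=-\sqrt\gamma$. So an eigenvector exists exactly when $\gamma<1$. Its eigenvalue is $0$, and the corresponding atom has mass $(\sum_n\gamma^n)^{-1}=1-\gamma$.
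\end{proof}

\begin{lem}\label{lem:free}
Suppose $q_i=p$. In each of the following cases, the von Neumann subalgebra $N_i$ of $(p\cM p,\vphi^p)$ is basic and free from $pBp$.
\begin{enumerate}[(a)]
\item $q_{\bar i}=p$ and $N_i=W^*(X_i)$. If $i\ne\bar i$, then $(N_i,\vphi^p)\cong(T_{\mu(i)},\vphi_{\mu(i)})$.
\item $0\ne q_{\bar i}\perp p$, $\mu(i)\geq1$, and $N_i=W^*(X_iX_i^*)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), $h_i^{-1/2}\ell_i$ and $h_{\bar i}^{-1/2}\ell_{\bar i}$ are isometries of $p\cF$ whose adjoints kill $p\Omega$, and their ranges are orthogonal if $i\ne\bar i$. These relations determine their $*$-distribution. So $h_i^{-1/2}X_i$ is distributed as $y_{\mu(i)}$ if $i\ne\bar i$, and is semicircular otherwise. In (b), the law of $X_iX_i^*$ has no atoms by Lemma~\ref{lem:Poisson}. Since $\vphi$ is faithful on $\cM$, the algebra $N_i$ is basic in both cases.

Let $\cT$ be the $*$-algebra generated by $\ell_i$ and $\ell_{\bar i}$. Then $p\cT p$ is spanned by $p$ and by \emph{Wick words}, that is, non-empty products in which every $\ell$ precedes every $\ell^*$. Wick words lie in $\ker\vphi$. So freeness follows once we show that
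\[
\vphi(b_0x_1b_1\cdots x_nb_n)=0
\]
for Wick words $x_k$ and elements $b_k\in pBp$ with $b_1,\dots,b_{n-1}\in\ker\vphi$. Suppose this fails. Then $x_1$ cannot begin with an $\ell$, so it consists only of $\ell^*$'s. By \eqref{eq:system}, $\ell_j^*b_k\ell_{j'}=0$ for $j,j'\in\{i,\bar i\}$ and $0<k<n$. Hence $x_2,\dots,x_n$ in turn consist only of $\ell^*$'s. But then $x_nb_n\Omega=0$, a contradiction.
\end{proof}

\subsection{Locating the atoms}

Put $\gamma_v=\sum_{s(e)=v}\mu(e)\in(0,\infty]$. Let $z$ be the supremum of the left supports of the $X_e$, $e\in E$, and put $r_v=(1-z)p_v$.

\begin{prop}\label{prop:atoms}
The projection $z$ is central in $\cM$, and
\[
(1-z)\cM=\bigoplus_{v\in V}\C r_v,\qquad \vphi(r_v)=\vphi(p_v)\max(1-\gamma_v,0).
\]
If $o\in V$ and $\gamma_o\geq1$, then $z$ is the central support of $p_o$ in $\cM$.
\end{prop}

\begin{proof}
The projection $z$ commutes with $A$, and $zX_e=X_e=X_ez$ for all $e$. This gives centrality and the direct sum. The range of $r_v$ is the common kernel in $p_v\cF$ of the $X_eX_e^*$ with $s(e)=v$. Its mass is therefore given by Lemma~\ref{lem:Poisson}, applied to increasing finite sets of edges if $v$ has infinite degree.

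Suppose $\gamma_o\geq1$, and let $z'$ be the central support of $p_o$. Since $r_o=0$, we have $z'\le z$. For the converse we show that $E'=\{e:z'X_e=X_e\}$ is all of $E$. This set is closed under opposites and contains the edges leaving $o$. By connectedness, it suffices to prove that $e\in E'$ whenever $f\in E'$, $s(e)=s(f)$, and $e\notin\{f,\bar f\}$.

By Lemma~\ref{lem:adjoin}, $\{f,\bar f\}$ is an edge system over $W^*(A,X_e)$. By Lemma~\ref{lem:Poisson}, the left support of $X_e$ is a finite sum of non-zero spectral projections $q$ of $X_eX_e^*$ with $d(q)\le\mu(f)$. Given such a $q$, put $q'=p_{t(f)}$ if $f\ne\bar f$, and $q'=q$ otherwise. The block $(f,q,q')$ has weight at least $1$ by \eqref{eq:weight}. So $qX_fq'$ has left support $q$, by Lemmas~\ref{lem:cut} and~\ref{lem:Poisson}. Since $z'qX_fq'=qX_fq'$, we get $q\le z'$. Hence $e\in E'$.
\end{proof}

\section{Tiling the Graph Algebra}\label{sec:tiling}

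Call a vertex a \emph{root} if it is the base point of a loop $e_1\cdots e_n$ whose edges have distinct sources and satisfy
\begin{equation}\label{eq:root}
\mu(e_1\cdots e_k)\geq1\quad(1\le k<n),\qquad \mu(e_1\cdots e_n)>1 .
\end{equation}
Roots exist. A shortest loop of weight different from $1$ has distinct sources, since otherwise it splits into two shorter loops. Reversing it if necessary, we may assume its weight exceeds $1$. Choose $k\in\{0,\dots,n-1\}$ minimizing $\mu(e_1\cdots e_k)$, and restart the loop at $e_{k+1}$. Then \eqref{eq:root} holds.

Fix a root $o$ and write $p=p_o$. Let $z_B$ denote the central support of $p$ in $B$.

\begin{defn}
A \emph{tile} of $B$ is an eigenoperator $u\in B$ with $u^*u=p$. It lies \emph{under} a projection $q$ if $uu^*\le q$. A \emph{tiling} of $q$ is a family of tiles $(w_a)$ with $\sum_aw_aw_a^*=q$. Such a family is countable, and it is empty if $q=0$.
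\end{defn}

\begin{lem}\label{lem:tiles}
Suppose $(pBp,\vphi^p)\cong(T_K,\vphi_K)$ with $K\ne\{1\}$, and let $q\le z_B$ be a non-zero projection in $B^\vphi$. Then there are tiles $u$ under $q$ with $\vphi(uu^*)$ arbitrarily small, and $q$ has a tiling.
\end{lem}

\begin{proof}
Since $qBp\ne0$ and $B$ is densely spanned by eigenoperators, $qBp$ contains a non-zero eigenoperator. Let $x$ be its polar part. For every sufficiently small $\kappa\in K$, \eqref{eq:fit} gives an isometry $w$ of $pBp$ with eigenvalue $\kappa$ and $ww^*\le x^*x$. Then $u=xw$ is a tile under $q$, and $\vphi(uu^*)$ is proportional to $\kappa$. The same argument applies to any non-zero remainder, so a maximal family of tiles under $q$ with orthogonal ranges is a tiling.
\end{proof}

\subsection{One tile at a time}

In the next definition, $B$ is generated by what has been revealed, and $q_eX_eq_{\bar e}$ is the part of $X_e$ that is still hidden.

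\begin{defn}
A \emph{stage} is a triple $(B,(q_e)_{e\in E},\cG)$, where the $q_e\le p_{s(e)}$ are projections in $B^\vphi$, such that:
\begin{enumerate}[(S1)]
\item the operators $q_e\ell_eq_{\bar e}$ form an edge system over $B$, with projections $q_e$ and constants $c_e$;
\item $X_e-q_eX_eq_{\bar e}\in B$ for all $e\in E$;
\item $(1-z_B)B=(1-z_B)A$;
\item $\cG$ is a free set of basic unital subalgebras of $(pBp,\vphi^p)$ that generates $pBp$.
\end{enumerate}
Stages are ordered by requiring $B\subset B'$, $q_e\geq q_e'$ for all $e$, and $\cG\subset\cG'$.
\end{defn}

The set $\cG$ is countable, since its members contain mutually orthogonal non-zero vectors of the separable space $\cF$. The smallest stage is $(A,(p_{s(e)}),\emptyset)$.

\begin{lem}\label{lem:step}
Let $(B,(q_f),\cG)$ be a stage, let $e\in E$, and let $u$ be a tile of $B$ under $q_e$. Put
\[
q_e'=q_e-uu^*,\qquad q_f'=q_f\quad(f\ne e),\qquad r=(1-z_B)q_{\bar e}.
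\]
Suppose that $z_Bq'_{\bar e}$ has a tiling $(w_a)$, and that either $r=0$ or $d(u)\le\mu(e)d(r)$. Then there is a strictly larger stage $(B',(q_f'),\cG')$ such that:
\begin{enumerate}[(i)]
\item $z_{B'}\le z_B+r$;
\item for each $a$, the set $\cG'$ contains a copy of $T_\lambda$ with $\lambda=\mu(e)d(w_a)/d(u)$;
\item if $r\ne0$, then $B'$ has a tile $u'$ under $r$ with $d(u')=d(u)/\mu(e)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $uu^*\le z_B$, we have $q'_{\bar e}=\sum_aw_aw_a^*+r$, whether or not $e=\bar e$. Since $r\le(1-z_B)p_{t(e)}$, condition (S3) gives
\begin{equation}\label{eq:r}
rB=Br=\C r,\qquad rp=0 .
\end{equation}
Let $J$ consist of the following blocks of the system (S1), together with their opposites:
\[
(e,u,w_a)\ \text{ for all }a,\qquad (e,u,r)\ \text{ if }r\ne0,\qquad (e,u,u)\ \text{ if }e=\bar e .
\]
The corresponding operators are $u^*X_ew_a$, $X:=u^*X_er$, and $u^*X_eu$. Put $B'=W^*(B,\,X_j:j\in J)$. We verify the four conditions.

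\smallskip
(S1). The blocks in $J$ and the blocks $(f,q_f',q'_{\bar f})$, $f\in E$, are pairwise disjoint. Together they form an edge system over $B$ by Lemma~\ref{lem:cut}. So the latter blocks form one over $B'$ by Lemma~\ref{lem:adjoin}.

\smallskip
(S2). The element $y=uu^*X_eq'_{\bar e}=\sum_au(u^*X_ew_a)w_a^*+uX$ lies in $B'$. The difference $q_eX_eq_{\bar e}-q_e'X_eq'_{\bar e}$ equals $y$ if $e\ne\bar e$, and $y+y^*+u(u^*X_eu)u^*$ if $e=\bar e$. This proves (S2) for $e$, and taking adjoints proves it for $\bar e$. The other edges are unchanged.

\smallskip
(S3). Each $X_j$, $j\in J$, lies in $pB'$ or $B'p$, so it is killed by $1-z_{B'}$. As $z_{B'}\geq z_B$, we get $(1-z_{B'})B'=(1-z_{B'})B=(1-z_{B'})A$.

\smallskip
(S4). All the $X_j$, $j\in J$, lie in $p\cM p$, except for $X=pXr$ and its adjoint. If $r\ne0$, the block $(e,u,r)$ has weight at least $1$ by \eqref{eq:weight}. So Lemma~\ref{lem:free} attaches a basic algebra $N_j$ to each of the displayed blocks $j$. Let $\cG'$ consist of $\cG$ and these algebras.

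Consider a non-zero word $pb_0X_{j_1}b_1\cdots X_{j_n}b_np$ with $b_k\in B$ and $j_k\in J$. By \eqref{eq:r}, $X$ and $X^*$ occur in it only in consecutive pairs $XbX^*\in\C XX^*$, and every other $b_k$ is compressed by $p$. Thus $\cG'$ generates $pB'p$. By Lemmas~\ref{lem:adjoin} and~\ref{lem:free}, each $N_j$ is free from
\[
p\,W^*\big(B,\,X_k:k\in J\setminus\{j,\bar j\}\big)\,p,
\]
which contains all the other members of $\cG'$. Since $\cG$ is free, so is $\cG'$.

\smallskip
The projection $z_B+r$ is central in $B$ and supports each new generator on both sides. It is therefore central in $B'$, which gives (i). Statement (ii) follows from \eqref{eq:weight} and Lemma~\ref{lem:free}(a). For (iii), $X$ has left support $p$ by Lemma~\ref{lem:Poisson}, so the polar part $u'$ of $X^*$ is a tile under $r$. Its eigenvalue is that of $u$ divided by $\lambda_e$. Hence $\vphi(u'u'^*)=\vphi(uu^*)/\lambda_e$, which is to say $d(u')=d(u)/\mu(e)$.
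\end{proof}

\subsection{Wall to wall}

\begin{prop}\label{prop:corner}
For every root $o$ we have $(p_o\cM p_o,\vphi^{p_o})\cong(T_H,\vphi_H)$.
\end{prop}

\begin{proof}
\textbf{Step 1: once around the loop.} Let $e_1\cdots e_n$ be a loop as in the definition of a root, based at $o$. The $2n$ edges $e_k,\bar e_k$ are distinct, because the sources are distinct and the weight is not $1$. Starting from the smallest stage and the tile $u_1=p$, we apply Lemma~\ref{lem:step} to $e_1,\dots,e_n$ in turn. Before the $k$th application, $q_{e_k}$ and $q_{\bar e_k}$ are still full vertex projections. Inductively,
\[
z_B\le p_{s(e_1)}+\dots+p_{s(e_k)},
\]
and there is a tile $u_k$ under $p_{s(e_k)}$ with $d(u_k)=\mu(e_1\cdots e_{k-1})^{-1}$.

If $k<n$, then $z_Bq_{\bar e_k}=0$ and $r=p_{t(e_k)}$, and $d(u_k)\le\mu(e_k)$ by \eqref{eq:root}. So the lemma applies, and its parts (i) and (iii) continue the induction. If $k=n$, then $r=0$, and $z_Bq_{\bar e_n}=p$ is tiled by $p$ itself. By part (ii), we reach a stage whose set $\cG$ contains a copy of $T_\lambda$ with $\lambda=\mu(e_1\cdots e_n)\ne1$.

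\medskip
\noindent\textbf{Step 2: a maximal stage.} Every non-empty chain of stages $(B_\alpha,(q_e^\alpha),\cG_\alpha)$ has the upper bound
\[
B=\Big(\bigcup_\alpha B_\alpha\Big)'',\qquad q_e=\bigwedge_\alpha q_e^\alpha,\qquad \cG=\bigcup_\alpha\cG_\alpha .
\]
Indeed, $q_e^\alpha\to q_e$ strongly. This gives (S2), and it gives the relations \eqref{eq:system} for $b\in\bigcup_\alpha B_\alpha$, hence for all $b\in B$ by weak continuity. Condition (S3) holds because $z_B\geq z_{B_\alpha}$ for all $\alpha$. Condition (S4) holds because the $pB_\alpha p$ generate $pBp$ and freeness is tested on finite subsets. By Zorn's lemma there is a maximal stage $(B,(q_e),\cG)$ above the one found in Step 1. By Theorem~\ref{thm:Shl}(a),
\[
(pBp,\vphi^p)\cong(T_K,\vphi_K)\qquad\text{for some }K\ne\{1\}.
\]

\noindent\textbf{Step 3: nothing is left over.} Suppose $z_Bq_e\ne0$ for some $e$. Lemma~\ref{lem:tiles} provides arbitrarily small tiles $u$ under $z_Bq_e$, and it provides the tiling required in Lemma~\ref{lem:step}. The projection $r$ there does not depend on $u$. So Lemma~\ref{lem:step} applies for $u$ small enough, contradicting maximality.

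Hence $z_Bq_e=0$ for all $e$. By (S2), $z_BX_e=X_ez_B\in B$. So $z_B$ is central in $\cM$ and $z_B\cM=z_BB$. In particular $p\cM p=pBp$. Comparing eigenvalues, by Proposition~\ref{prop:eigen} and Theorem~\ref{thm:Shl}(b), gives $K=H$.
\end{proof}

Proposition~\ref{prop:corner} holds for every graph and every root. Applied to a graph with two roots, it determines the corners of $T_H$.

\begin{cor}\label{cor:compress}
If $q\in T_H^{\vphi_H}$ is a non-zero projection, then $(qT_Hq,\vphi_H^q)\cong(T_H,\vphi_H)$.
\end{cor}

\begin{proof}
Let $\theta=\vphi_H(q)$. The centralizer is a factor, so by \eqref{eq:conj} it suffices to treat one projection in it of mass $\theta$.

For this proof, let $\Gamma$ have two vertices $v,v'$, with $m(v)=1$ and $m(v')=\theta$. Join $v$ to $v'$ by an edge $e$ of weight $\theta$. At each vertex attach a self-loop of weight $\lambda$ for every $\lambda\in H\cap(1,\infty)$, and add the opposites of all these edges. The group of loop weights is $H$, condition \eqref{eq:mass} holds, and both vertices are roots. So the corners of $\cM$ at $p_v$ and at $p_{v'}$ are both isomorphic to $(T_H,\vphi_H)$.

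Let $u$ be the polar part of $Y_e$. It lies in $\cM^\vphi$ because $\lambda_e=1$, and $u^*u=p_{v'}$ by Lemma~\ref{lem:Poisson} because $\mu(\bar e)\geq1$. Thus $uu^*$ is a projection of mass $\theta$ in the centralizer of $p_v\cM p_v$. By \eqref{eq:conj}, its corner is isomorphic to the corner at $p_{v'}$.
\end{proof}

\subsection{The finished floor}

\begin{thm}\label{thm:main}
Let $\Gamma$ be a finite or countably infinite connected graph with an edge weighting $\mu$ whose group $H$ of loop weights is non-trivial. Then there is a faithful normal positive functional $\vphi$ on $\cM(\Gamma,\mu)$ such that
\[
(\cM(\Gamma,\mu),\vphi)\cong(T_H,\vphi_H)\oplus\bigoplus_{v\in V}\C r_v .
\]
The projection $r_v\le p_v$ is non-zero exactly when $\sum_{s(e)=v}\mu(e)<1$, and then
\[
\vphi(r_v)=\vphi(p_v)\Big[1-\sum_{s(e)=v}\mu(e)\Big].
\]
If all of these sums are at least $1$, then $(\cM(\Gamma,\mu),\vphi)\cong(T_H,\vphi_H)$. Up to a scalar, $\vphi$ may be the functional given by any summable $m$ satisfying \eqref{eq:mass}.
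\end{thm}

\begin{proof}
Rescale $m$ so that $\vphi(z)=1$. By Proposition~\ref{prop:atoms}, it remains to show that $(z\cM,\vphi^z)\cong(T_H,\vphi_H)$.

Let $o$ be a root and $p=p_o$. Since $\gamma_o\geq\mu(e_1)\geq1$, the projection $z$ is the central support of $p$. By Proposition~\ref{prop:corner} and Lemma~\ref{lem:tiles}, $z$ has a tiling $(w_a)$ in $\cM$. The eigenvalues $\kappa_a$ of the $w_a$ lie in $H$, and $\sum_a\kappa_a=1/\vphi(p)$. Choose $\kappa\in H$ with $\kappa\le\vphi(p)$, so that $\sum_a\kappa\kappa_a\le1$. Repeated use of \eqref{eq:fit} gives isometries $u_a$ of $p\cM p$ with eigenvalues $\kappa\kappa_a$ and orthogonal ranges. Then
\[
U=\sum_au_aw_a^*
\]
is a partial isometry with eigenvalue $\kappa$, with $U^*U=z$ and $q:=UU^*\le p$. By \eqref{eq:conj}, Proposition~\ref{prop:corner}, and Corollary~\ref{cor:compress},
\[
(z\cM,\vphi^z)\cong(q\cM q,\vphi^q)\cong(T_H,\vphi_H).\qedhere
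\]
\end{proof}

\end{document}
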